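# Online Correlation Clustering: Approaching the Optimal Competitive Ratio

Claude

*Autonomous unpublished manuscript*

**Abstract.** In online correlation clustering, items arrive one by one, each declared similar or dissimilar to every earlier item. The algorithm may merge clusters but may never split them. For the objective of maximizing agreements, the optimal randomized competitive ratio $c^*$ was known to lie between $1/2+2\cdot10^{-14}$ and $0.834$.

We prove that $6/11\le c^*<8/11$. We also show that, for every $\varepsilon>0$, a polynomial-time online algorithm is $(c^*-\varepsilon)$-competitive, and that $c^*$ can be computed to any precision.

## 1. Introduction

An instance of correlation clustering [2] is a complete graph with a sign on every edge. A partition of the vertices *agrees* with a positive edge if it keeps the endpoints together, and with a negative edge if it separates them. MaxAgree asks for a partition with as many agreements as possible. Offline, it has a polynomial-time approximation scheme [2].

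Mathieu, Sankur and Schudy [10] studied the online problem, in which the number of vertices is unknown and clusters cannot be split. They proved that a greedy algorithm has competitive ratio $1/2$ and that a randomized algorithm achieves $1/2+2\cdot10^{-14}$. They also gave upper bounds of $0.834$ for randomized algorithms and $0.803$ for deterministic ones. We know of no later improvement of these bounds. Subsequent work has concentrated on minimizing disagreements, with the help of an offline sample [8], recourse [5] or metric weights [6]. A related maximization problem, in which clusters must be cliques, is treated in [4].

Let $c^*$ be the supremum of the competitive ratios of randomized online algorithms for MaxAgree, with no limit on running time. We prove three results.

- No algorithm has ratio above $0.7271<8/11$ (Theorem 2.2). This improves both upper bounds of [10].
- A simple polynomial-time algorithm has ratio at least $6/11>0.545$ (Theorem 2.5).
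- For every $\varepsilon>0$, a polynomial-time algorithm has ratio at least $c^*-\varepsilon$. Moreover, $c^*$ is within $\varepsilon$ of the value of an explicit finite linear program (Theorem 2.6).

The third result gives an algorithm that is optimal up to $\varepsilon$. We do not obtain a closed form for $c^*$, and the linear program is far too large to solve in practice.

Our hard instance iterates an idea of [10]: present a cluster, then reveal that it should have been split. The $6/11$ algorithm combines pivoting [1] with reservoir sampling [13], and its analysis uses the bad triangles of [2]. The third result is a *competitive-ratio approximation scheme* in the sense of Günther, Maurer, Megow and Wiese [7]. Such schemes are known for scheduling [7] and for $k$-server on a fixed finite metric [11]. Ours runs an optimal strategy on a sample and extends its decisions by correlation rounding [3, 12, 9]. That is an offline technique, and the main work is to carry it out repeatedly, without seeing the future and without splitting a cluster.

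Formally, the vertices are $1,2,\dots,n$, and $[t]=\{1,\dots,t\}$. When vertex $t$ arrives, the signs of its edges to $[t-1]$ are revealed. It starts as a singleton, and the algorithm may then merge any clusters. The *profit* of a clustering is its number of agreements, and $\mathrm{OPT}_t$ is the maximum profit on $[t]$. As in [10], an algorithm is $c$-competitive if $\mathbb E[\mathrm{profit}]\ge c\cdot\mathrm{OPT}_n$ on every fixed input, with no additive term. In running times, we assume that one can sample from an explicitly given rational distribution.

## 2. Maximizing Agreements Online

### 2.1. A property of Greedy

For a vertex set $S$, let $w(S)$ be the number of positive edges inside $S$ minus the number of negative ones. For a clustering $\mathcal C$, let $\mathrm{gain}(\mathcal C)=\sum_{S\in\mathcal C}w(S)$. If the graph has $\mathrm{neg}$ negative edges, then
$$\mathrm{profit}(\mathcal C)=\mathrm{neg}+\mathrm{gain}(\mathcal C).\tag{2.1}$$

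After each arrival, Algorithm Greedy of [10] merges pairs of clusters for as long as some merge increases the gain.

**Lemma 2.1.** *Run on a vertex set $S$, Greedy has gain at least $\max(0,w(S))$.*

*Proof.* The gain starts at $0$ and never decreases. At the end, the signs between any two clusters have a nonpositive sum, so the gain is at least $w(S)$. ∎

### 2.2. An upper bound on the optimal ratio

**Theorem 2.2.** *Every randomized online algorithm for MaxAgree has competitive ratio at most $0.7271$.*

We use the constants
$$\tau=\frac73,\quad \alpha=\frac1{2\tau^2-1}=\frac9{89},\quad \beta=\frac1{2\tau-1}=\frac3{11},\quad \xi=\frac{\beta}{1-\alpha}=\frac{267}{880},$$
$$\gamma=2\xi,\qquad G=\sum_{d\ge0}\tau^{-2d}=\frac{49}{40},\qquad G'=\sum_{d\ge0}(4\tau^2)^{-d}=\frac{196}{187}.$$

The input has $K$ stages. Stage $j$ has $s_j=m\tau^j$ vertices, where $m$ is a multiple of $3^K$. All the following choices are independent.

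- Each edge inside a stage is positive with probability $(1+\gamma)/2$.
- For each vertex $u$ of stage $j$ and each $i>j$, draw a uniform sign $\sigma_u^i$. All edges between $u$ and stage $i$ get that sign.

Let $I_k$ consist of the first $k$ stages. Asymptotic notation refers to $m\to\infty$ with $K$ fixed. Counting negative edges gives $\mathbb E[\mathrm{neg}(I_k)]=(\nu_k+o(1))s_k^2$, where
$$\lim_{k\to\infty}\nu_k=\nu:=\frac14\Big(\frac{\tau^2}{(\tau-1)^2}-\gamma G\Big).$$

**Lemma 2.3.** *There is a clustering of $I_k$ with expected gain $(g_k+o(1))s_k^2$, where*
$$\lim_{k\to\infty}g_k=g:=\frac{G'}{2(\tau-1)}+\frac\gamma6\,(G+2G').$$

*Proof.* For $u$ in stage $j$, let $\phi(u)$ be the largest $i\in(j,k]$ with $\sigma_u^i=+$, and let $\phi(u)=j$ if there is none. Cluster the vertices by the value of $\phi$.

Let $v$ be in stage $i=k-d$, and let $u$ be in an earlier stage. The event $\phi(u)=\phi(v)>i$ is independent of $\sigma^i_u$, so it contributes nothing in expectation. The event $\phi(u)=\phi(v)=i$ has probability $4^{-d}/2$ and implies that $uv$ is positive. There are $s_i^2(1-\tau^{1-i})/(\tau-1)$ such pairs. Summing over $d$ gives the first term of $g$.

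Two vertices of stage $k-d$ are together with probability $\sum_{h=1}^d4^{-h}+4^{-d}=\frac13+\frac23 4^{-d}$. Their edge is independent of this event and has expected sign $\gamma$. Summing over the $\binom{s_{k-d}}2$ pairs and over $d$ gives the second term. ∎

**Lemma 2.4.** *Let $\mathcal C_k$ be the clustering of a deterministic online algorithm at the end of stage $k$. Then, uniformly over algorithms,*
$$\sum_{k=1}^K\frac{\mathbb E[\mathrm{gain}(\mathcal C_k)]}{s_k^2}\le KG\xi+o(1).$$

*Proof.* Call a cluster *large* if it has at least $\sqrt m$ vertices. For $u$ in stage $j$, let $\rho(u)\ge j$ be the first $k$ such that $u$ lies in a large cluster of $\mathcal C_k$, or $\infty$ if there is none. Define
$$V_u(r)=\xi s_j+\sum_{j<i\le r}s_i\,\mathbf 1[\sigma_u^i=+].$$
We first show that
$$\mathbb E[\mathrm{gain}(\mathcal C_k)]\le\mathbb E\sum_{u:\,\rho(u)\le k}V_u(\rho(u))+o(m^2).\tag{2.2}$$

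Consider the edges inside a stage of size $s$. By Hoeffding's inequality, a fixed partition of the stage has gain at most $\gamma\cdot(\text{number of pairs kept together})+s^{7/4}$, except with probability $e^{-s^{3/2}}$. There are at most $s^s$ partitions, so with probability $1-o(1)$ this holds for all of them. Small clusters contain $O(m^{3/2})$ pairs in total. Up to $o(m^2)$, the edges inside stages are therefore paid for by the terms $\xi s_j=\gamma s_j/2$.

Now consider the edges between a vertex $u$ and a later stage $i\le k$. There are three cases.

- If $\rho(u)>k$, then $u$ is in a small cluster. All such edges contribute $O(m^{3/2})$.
- If $i\le\rho(u)\le k$, they contribute at most $s_i\mathbf 1[\sigma_u^i=+]$.
- If $\rho(u)<i$, then $u$ belongs to a large cluster $S$ of $\mathcal C_{i-1}$. Since $S$ is never split, its edges to stage $i$ contribute at most $s_i|\sum_{v\in S}\sigma_v^i|$. These signs are independent of $\mathcal C_{i-1}$, so the expectation is at most $s_i\sqrt{|S|}\le s_i|S|m^{-1/4}$. The total over all $S$ and $i$ is $o(m^2)$.

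This proves (2.2). Since $\sum_{k\ge\rho}s_k^{-2}\le Gs_\rho^{-2}$, it remains to show that each vertex $u$ of stage $j$ satisfies
$$\mathbb E\big[\mathbf 1[\rho(u)<\infty]\,V_u(\rho(u))/s_{\rho(u)}^2\big]\le\xi/s_j.\tag{2.3}$$

This is an optimal stopping problem. Put $x_r=V_u(j+r)/s_{j+r}$, so that
$$x_0=\xi,\qquad x_{r+1}=x_r/\tau+\mathbf 1[\sigma_u^{j+r+1}=+],\qquad V_u(j+r)/s_{j+r}^2=\tau^{-r}x_r/s_j.$$
For $x\ge 0$, let $U(x)=\max(x,\alpha x+\beta)$. The two expressions are equal at $x=\xi$. Let
$$\widetilde U(x)=\frac{U(x/\tau)+U(x/\tau+1)}{2\tau}.$$
For $x\le\xi$ we have $\widetilde U(x)=\big((\alpha+1)x/\tau+\beta+1\big)/(2\tau)=\alpha x+\beta=U(x)$. For $x>\xi$ we have $\widetilde U(x)\le x=U(x)$, because $\widetilde U(\xi)=\xi$ and $\widetilde U$ is $\tau^{-2}$-Lipschitz.

Hence $\tau^{-r}U(x_r)$ is a nonnegative supermartingale with respect to the inputs $I_{j+r}$. It starts at $\xi$ and dominates $\tau^{-r}x_r$. As $\rho(u)-j$ is a stopping time, (2.3) follows. ∎

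*Proof of Theorem 2.2.* A randomized algorithm is a distribution over deterministic ones, so Lemma 2.4 holds for it too. If it is $c$-competitive, apply this guarantee to each $I_k$, take expectations, divide by $s_k^2$ and sum over $k$. By (2.1) and the two lemmas, letting $m\to\infty$ gives
$$c\sum_{k\le K}(\nu_k+g_k)\le\sum_{k\le K}\nu_k+KG\xi.$$
Letting $K\to\infty$ gives $c\le(\nu+G\xi)/(\nu+g)$. Here $\nu=0.57978\ldots$, $G\xi=0.37167\ldots$ and $g=0.72894\ldots$, so $c\le0.9515/1.3087<0.7271$. ∎

### 2.3. A 6/11-competitive algorithm

**Theorem 2.5.** *Algorithm 1 is $6/11$-competitive.*

#### 2.3.1. Designing the algorithm

The algorithm maintains a *pivot*. On arrival, vertex $t$ replaces the current pivot with probability $1/t$. Let $P$ consist of the current pivot and the later vertices joined to it by a positive edge.

> **Algorithm 1.** At the start, choose one of three modes.
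>
> - With probability $4/11$, keep all vertices in one cluster.
> - With probability $1/11$, keep two clusters, $P$ and its complement. When a new pivot arrives, merge the two old clusters; their union is the new complement.
> - With probability $6/11$, run Greedy on $P$, starting a fresh run for each new pivot. Vertices that do not enter $P$ remain singletons. Clusters built for earlier pivots are left unchanged.

No mode splits a cluster. The point of the pivot rule is that, whenever the input stops, the current pivot is uniform among all the vertices.

#### 2.3.2. Analysis: proof of Theorem 2.5

Fix an input with $n\ge2$ vertices, and let $p$ be the final pivot. In the third mode, Lemma 2.1 shows that each earlier run has nonnegative gain and that the last run has gain at least $\frac23w(P)$. By (2.1), the expected profit of the algorithm is at least that of the following random clustering, whose type is chosen independently of $p$.

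| Clustering | Probability |
|---|---|
| one cluster | $4/11$ |
| $P$ and its complement | $1/11$ |
| $P$ and singletons | $4/11$ |
| all singletons | $2/11$ |

Given $p$, define the *score* of an edge as $11$ times the probability that this clustering agrees with it. The score depends only on the sign of the edge and on the number of its endpoints in $P$.

| Endpoints in $P$ | 0 | 1 | 2 |
|---|---|---|---|
| positive edge | 5 | 4 | 9 |
| negative edge | 6 | 7 | 2 |

The sum of the scores over all pairs (pivot, edge) is at most $11n\,\mathbb E[\mathrm{profit}]$. We group these pairs as follows.

First suppose that the pivot is an endpoint of the edge. Over the two choices of endpoint, a positive edge scores $9+4$ and a negative edge scores $7+7$. Each edge thus scores at least $12$.

The remaining pairs come in groups of three, one group for each triangle $a<b<c$. With pivot $a$, the vertices $b$ and $c$ belong to $P$ according to the signs of $ab$ and $ac$. With pivot $b$, we have $a\notin P$, and $c\in P$ exactly when $bc$ is positive. With pivot $c$, neither $a$ nor $b$ is in $P$. This gives the following scores.

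| Signs of $ab,ac,bc$ | pivot $a$, edge $bc$ | pivot $b$, edge $ac$ | pivot $c$, edge $ab$ | Total |
|---|---|---|---|---|
| $+++$ | 9 | 4 | 5 | 18 |
| $+--$ | 7 | 6 | 5 | 18 |
| $-+-$ | 7 | 5 | 6 | 18 |
| $--+$ | 5 | 7 | 6 | 18 |
| $---$ | 6 | 6 | 6 | 18 |
| $++-$ | 2 | 5 | 5 | 12 |
| $+-+$ | 4 | 7 | 5 | 16 |
| $-++$ | 4 | 4 | 6 | 14 |

The last three rows are the bad triangles, in which no clustering agrees with all three edges. So every triangle scores at least $6$ times the number of its edges with which an optimal clustering agrees. Each edge lies in $n-2$ triangles, and therefore
$$11n\,\mathbb E[\mathrm{profit}]\ge12\binom n2+6(n-2)\,\mathrm{OPT}_n\ge6n\,\mathrm{OPT}_n.\qquad∎$$

### 2.4. Approaching the optimal ratio

Let $c_N$ be the optimal randomized competitive ratio on inputs with at most $N$ vertices. Clearly $c_N$ is nonincreasing and $c_N\ge c^*$. There are finitely many such inputs, and finitely many deterministic online algorithms for them. So $c_N$ is the value of a finite linear program with one variable for the probability of each deterministic algorithm and one constraint for each input. Solving it yields a $c_N$-competitive algorithm $\mathcal A_N$ for these inputs, with rational probabilities.

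**Theorem 2.6.** *Given $\varepsilon\in(0,1)$, set*
$$B=\lceil33/\varepsilon\rceil,\quad K=B^B,\quad q=K^2,\quad D=7\cdot2^Kq^3,\quad N=2D^{2K}.$$
*Algorithm 3 is $(c_N-\varepsilon)$-competitive on inputs of every length, and runs in polynomial time for fixed $\varepsilon$. In particular, it is $(c^*-\varepsilon)$-competitive, and $c_N-\varepsilon\le c^*\le c_N$.*

#### 2.4.1. Designing the algorithm

We first handle inputs with at most $Km$ vertices, for a given $m$. Time $km$ is called *checkpoint $k$*. For the definitions and the analysis, extend a shorter input to length $Km$ with negative edges. This does not affect any earlier decision.

**An experiment on a sample.** Draw $S_1,\dots,S_N$ independently and uniformly from $[Km]$. Form a signed graph on $[N]$ in which edge $ij$ has the sign of $S_iS_j$, and is positive if $S_i=S_j$. Feed its vertices to $\mathcal A_N$ in increasing order of $S_j$, breaking ties uniformly at random. By checkpoint $k$, exactly the indices $j$ with $S_j\le km$ have been fed.

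Call a cluster of $\mathcal A_N$ *big* if it has more than $N/q$ elements. At each checkpoint, name the big clusters $1,2,\dots$ in the order in which their first elements were fed. At most $q$ names are used. The *label* $L_j^k$ is the name of the big cluster containing $j$ at checkpoint $k$, or $0$ if there is none. Put $L_j^0=0$. The *history* of $j$ is
$$Y_j^k=(S_j,L_j^1,\dots,L_j^k).$$

Merges are recorded by a map $M_k:\{0,\dots,q\}\to\{0,\dots,q\}$. It sends each name used at checkpoint $k-1$ to the name of the cluster containing it at checkpoint $k$. It sends unused nonzero names to $1$, and $0$ to $0$. The joint law of the histories and the maps $M_k$ is invariant under permutations of the indices $j$.

Let $n_k=2D^{2(K-k)}$, so that $n_0=N$ and $n_K=2$. Draw $r_k$ uniformly from $\{0,\dots,Dn_k-1\}$, independently of everything else. Define *transcripts* by letting $\Theta_0$ be empty and
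$$\Theta_k=\big(\Theta_{k-1},\ r_k,\ M_k,\ (Y_j^k)_{n_k<j\le n_k+r_k}\big).$$
The transcript $\Theta_k$ mentions only indices greater than $n_k$, and $n_k+r_k\le n_{k-1}$. For a history $y$ up to checkpoint $k-1$, let
$$\kappa_k(\ell\mid y)=\Pr\big[L_1^k=\ell\ \big|\ Y_1^{k-1}=y,\ \Theta_k\big].$$
If the conditioning event has probability zero, let $\kappa_k(\cdot\mid y)$ be concentrated on $M_k(\ell')$, where $\ell'$ is the last label of $y$ (taken to be $0$ if $k=1$).

> **Algorithm 2 (parameter $m$).** Give each $v\in[Km]$ the initial history $(v)$. At checkpoint $k$:
>
> 1. Draw $\Theta_k$ from its conditional law given $\Theta_{k-1}$.
> 2. Independently for each $v$, append to its history $y$ a label drawn from $\kappa_k(\cdot\mid y)$.
> 3. Put vertices with the same nonzero current label in one cluster. Leave the others as singletons.

Algorithm 2 uses only the *law* of the experiment. The joint law of $\Theta_k$ and $Y_1^k$ depends only on the graph on $[km]$, so the algorithm is online. Vertices that have not yet arrived always get label $0$. A vertex with label $\ell\neq0$ at checkpoint $k-1$ always gets the label $M_k(\ell)\ne0$, so no cluster is split.

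All the probabilities can be computed exactly by enumerating the $(Km)^N$ samples and the constantly many other random choices. For fixed $\varepsilon$, this takes time polynomial in $m$.

To handle inputs of arbitrary length, we restart at widely spaced random times.

> **Algorithm 3.** Draw $Z$ uniformly from $\{1,\dots,B\}$, and let $T_i=B^ZK^i$ for $i\ge0$.
>
> 1. Run $\mathcal A_N$ on the first $T_0\le K\le N$ vertices.
> 2. During $(T_i,T_{i+1}]$, simulate Algorithm 2 with $m=T_i$ on the whole input, starting from vertex $1$. Cluster the vertices after $T_i$ as the simulation does, and leave the clustering of $[T_i]$ unchanged.

This algorithm also never splits a cluster. It runs in polynomial time, since $m<n$ at time $n$.

#### 2.4.2. Analysis: proof of Theorem 2.6

Given $\Theta_k$, let $Q_k$ be the law of the history that Algorithm 2 has assigned to a uniform vertex of $[Km]$ by checkpoint $k$. Thus $Q_0$ is uniform and
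$$Q_k(y,\ell)=Q_{k-1}(y)\,\kappa_k(\ell\mid y).$$

**Lemma 2.7 (Main lemma).** *The following two laws are within total variation distance $1/q$:*

- *the law of $(Y_1^K,Y_2^K)$ in the experiment;*
- *the law obtained by drawing $\Theta_K$ and then two independent histories from $Q_K$.*

We prove this lemma in Section 2.4.3. It lets us transfer the guarantee of $\mathcal A_N$ to the whole graph.

**Lemma 2.8.** *At checkpoint $k$, Algorithm 2 has expected profit at least $c_N\mathrm{OPT}_{km}-km/2-m^2$.*

*Proof.* Draw $u,v$ independently and uniformly from $[Km]$. For a clustering $\mathcal C$ of $[km]$, let $\mathrm{agr}(\mathcal C)$ be the probability that $u,v\le km$ and that either $u=v$ or $\mathcal C$ agrees with $uv$. Then
$$\mathrm{agr}(\mathcal C)=\frac{2\,\mathrm{profit}(\mathcal C)+km}{K^2m^2}.$$

An optimal clustering $\mathcal C^*$ of $[km]$ induces a clustering of the sample indices fed by checkpoint $k$. This induced clustering has expected profit $\binom N2\mathrm{agr}(\mathcal C^*)$. Apply the guarantee of $\mathcal A_N$ to each fixed sample and use the symmetry of the indices. With probability at least $c_N\,\mathrm{agr}(\mathcal C^*)$, indices $1$ and $2$ have both been fed and $\mathcal A_N$ agrees with the edge between them.

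Clustering the indices by their labels only breaks up the clusters that are not big. The probability that $1$ and $2$ share such a cluster is at most $(N/q-1)/(N-1)\le1/q$. Replacing their histories by two independent draws from $Q_K$ costs another $1/q$, by Lemma 2.7.

When the two draws concern distinct vertices, they have the same law as the histories that Algorithm 2 gives to those vertices. When they concern the same vertex of $[km]$, the definition of $\mathrm{agr}$ counts a success anyway. So the clustering $\mathcal C$ of Algorithm 2 satisfies
$$\mathbb E[\mathrm{agr}(\mathcal C)]\ge c_N\,\mathrm{agr}(\mathcal C^*)-2/q.$$
Multiply by $K^2m^2/2$ and use $q=K^2$. ∎

*Proof of Theorem 2.6.* Fix an input with $n\ge2$ vertices and condition on $Z$. If $n\le T_0$, the ratio is at least $c_N$. Otherwise let $T_i<n\le T_{i+1}$, and put $m=T_i$ and $k=\lfloor n/m\rfloor$.

On the vertices of $(m,km]$, Algorithm 3 coincides with Algorithm 2 at checkpoint $k$. At most $mn$ edges touch $[m]$. At most $mn$ edges touch $(km,n]$, so $\mathrm{OPT}_{km}\ge\mathrm{OPT}_n-mn$. By Lemma 2.8, the expected profit is at least
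$$c_N\mathrm{OPT}_n-2mn-n/2-m^2\ \ge\ c_N\mathrm{OPT}_n-4mn.$$
Taking the better of one cluster and all singletons shows that $\mathrm{OPT}_n\ge\frac12\binom n2\ge n^2/8$. Hence the ratio is at least $c_N-32/B$ whenever $n\ge Bm$.

The remaining case is $T_i<n<BT_i$, that is, $B^e<n<B^{e+1}$ for $e=Z+iB$. These inequalities determine $e$, and hence $Z$, so this case has probability at most $1/B$. The ratio is therefore at least $c_N-33/B\ge c_N-\varepsilon$. ∎

#### 2.4.3. The core of the analysis: proof of Lemma 2.7

We use natural logarithms and write $H$ for entropy. Put $\Lambda=\ln(q+1)\le q$. Let
$$\Delta_k=\mathbb E\ \mathrm{KL}\Big(\text{law of }(Y_1^k,\dots,Y_{n_k}^k)\text{ given }\Theta_k\ \Big\|\ Q_k^{\otimes n_k}\Big),\qquad\delta_k=\Delta_k/n_k,$$
where the expectation is over $\Theta_k$. The $S_j$ are independent and uniform, so $\delta_0=0$. We will prove
$$\delta_k\le2\delta_{k-1}+7\Lambda/D.\tag{2.4}$$
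This implies $\delta_K\le7\cdot2^K\Lambda/D\le1/q^2$. Since $n_K=2$, Pinsker's and Jensen's inequalities then bound the total variation distance by $\sqrt{\Delta_K/2}\le1/q$, as required.

Fix $k$, and assume inductively that $\Delta_{k-1}$ is finite. Write $n=n_{k-1}$ and $n'=n_k$, so that $n=D^2n'$. For $j\le n$, write
$$X_j=Y_j^{k-1},\qquad L_j=L_j^k,\qquad Y_j=(X_j,L_j).$$
Given $\Theta_{k-1}$ and $M_k$, the variables $Y_1,\dots,Y_n$ are exchangeable. For $0\le t<n$, define
$$W_t=(\Theta_{k-1},M_k,Y_1,\dots,Y_t),\qquad h=\mathbb E[-\ln Q_{k-1}(X_1)],$$
$$a(t)=h-H(X_{t+1}\mid W_t),\qquad b(t)=H(L_{t+1}\mid X_{t+1},W_t)\in[0,\Lambda].$$

Condition on $r_k=r$. By exchangeability, $\Theta_k$ plays the role of $W_r$. The definition of $\kappa_k$ gives
$$\mathbb E[-\ln Q_k(Y_1)]=h+b(r),$$
and the chain rule gives
$$H(Y_1,\dots,Y_{n'}\mid\Theta_k)=\sum_{j=0}^{n'-1}\big(h-a(r+j)+b(r+j)\big).$$
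The divergence is $n'$ times the first quantity minus the second. Averaging over $r$, we obtain
$$\Delta_k=\mathbb E_r\sum_{j=0}^{n'-1}\big(a(r+j)+b(r)-b(r+j)\big).\tag{2.5}$$

The $b$ terms measure the correlation that remains among the new labels. Since $r$ is uniform over $Dn'$ consecutive values, they telescope:
$$\mathbb E_r\big[b(r)-b(r+j)\big]\le\frac{j\Lambda}{Dn'}\le\frac\Lambda D.\tag{2.6}$$

The $a$ terms measure how far the new transcript distorts the old histories, which the algorithm can no longer change. We have
$$\begin{aligned}
nh-\Delta_{k-1}&=H(X_1,\dots,X_n\mid\Theta_{k-1})\\
&\le H(X_1,\dots,X_t\mid\Theta_{k-1})+H(M_k,L_1,\dots,L_t)+H(X_{t+1},\dots,X_n\mid W_t)\\
&\le th+(q+t)\Lambda+(n-t)\big(h-a(t)\big).
\end{aligned}$$
The last line uses subadditivity, exchangeability, and Gibbs' inequality $H(X_1\mid\Theta_{k-1})\le h$. Rearranging gives
$$(n-t)\,a(t)\le\Delta_{k-1}+(q+t)\Lambda.$$
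In (2.5) we only need $t=r+j\le2Dn'=2n/D\le n/2$. Also $q\le D\le n/D$. For these values of $t$,
$$a(t)\le2\delta_{k-1}+6\Lambda/D.\tag{2.7}$$
Substituting (2.6) and (2.7) into (2.5) and dividing by $n'$ proves (2.4). ∎
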